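\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tube}{\mathbf{t}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

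\begin{document}
\title{Large tilting modules and continuous rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the path algebra of a connected wild quiver over an algebraically closed field, $L$ the Lukas tilting module, and $W$ a tilting module generating the divisible modules. We classify the modules in $\Add L$ and in $\Add W$ up to isomorphism. In both cases a countably generated module is determined by one invariant, its rank, which takes every value in $[0,\infty]$; any other module is determined by its dimension. So $L$ and $W$ have no indecomposable summands, and they can be chosen so that their endomorphism rings have Grothendieck group $\RR$. The Auslander-Reiten translation rescales the rank by the spectral radius $\rho$ of the Coxeter transformation. A generic deformed preprojective algebra of the quiver turns out to be the Lukas tilting module of rank $\rho/(\rho-1)$.
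\end{abstract}

\maketitle

\section*{Introduction}
The finite dimensional indecomposable modules over a connected representation-infinite hereditary algebra $R$ fall into three classes: the preprojective modules $\p$, the regular modules $\tube$, and the preinjective modules $\q$. Each of the two gaps between these classes is occupied by an infinite dimensional tilting module. The Lukas module $L$ lies between $\p$ and $\tube$, and it generates the modules with no non-zero map to $\p$. A module $W$ lies between $\tube$ and $\q$, and it generates the divisible modules, those with no non-zero map to $\tube$. These conditions determine only the additive closures $\Add L$ and $\Add W$. To know the two tilting modules therefore means to know these two categories.

\medskip

For tame $R$, the description of $\Add W$ is at the centre of Ringel's theory of infinite dimensional modules \cite{R1,RR}: its objects are the direct sums of Pr\"ufer modules and copies of the generic module. The module $L$ was investigated in this case in \cite{L2,baer}, and all large tilting modules were classified up to equivalence in \cite{AS}.

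For wild $R$, Lukas \cite{L1} constructed countably generated modules in $\Add L$ and $\Add W$, and he proved that each of the two categories is the additive closure of any of its non-zero objects. The connection with tilting theory is due to Kerner and Trlifaj \cite{KT}. Angeleri H\"ugel, Kerner and Trlifaj \cite{AKT} then showed that wildness is detected by the failure of finiteness conditions: $W$ is not product-complete, and $L$ is not noetherian over its endomorphism ring. As far as we know, no description of the objects of $\Add L$ or $\Add W$ has been available for any wild algebra.

\medskip

We give such a description for all wild quivers over an algebraically closed field. The answer is the same for $T=L$ and $T=W$, and its form does not depend on the quiver. Every countably generated module in $\Add T$ has a \emph{rank} in $[0,\infty]$. For each $r\in[0,\infty]$ there is exactly one such module $T_r$ of rank $r$, up to isomorphism, and
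$$\bigoplus_{i\ge 1}T_{r_i}\;\cong\;T_{r_1+r_2+\cdots}.$$
For each uncountable cardinal there is exactly one module of that dimension in $\Add T$ (Theorem \ref{main}). In particular, this lists all tilting modules equivalent to $L$ or to $W$. None of them has an indecomposable direct summand. The multiplicities of the Krull-Schmidt theorem are replaced by a continuous dimension, as for the projections in a von Neumann factor of type II.

For $0<r<\infty$, the ring $\End T_r$ is stably finite with Grothendieck group $\RR$, and it is isomorphic to $\End T_{\rho r}$, where $\rho$ is the spectral radius of the Coxeter transformation (Corollaries \ref{endo} and \ref{tau}). We also obtain a presentation of the Lukas module by generators and relations: for generic $\lambda$, the deformed preprojective algebra $\Pi^\lambda$ is isomorphic to $L_{\rho/(\rho-1)}$ as an $R$-module (Theorem \ref{deformed}).

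\medskip

The rank is built from a real valued defect, given by an eigenvector of the Coxeter transformation. These eigenvectors come from the work of de la Pe\~na, Takane and Ringel \cite{PT,Ta,R2}, which we recall in Section 1. In Section 2 we prove the two numerical facts on which the classification rests. Section 3 introduces the rank. The reason why it can be finite is that, over a wild algebra, any given extension can be split by attaching a module of arbitrarily small defect.

The classification is proved in Section 4. It is a back-and-forth argument of the kind familiar from Ulm's theorem and from Elliott's work \cite{E}. The main step is to show that a strict inequality between ranks suffices to extend an embedding (Propositions \ref{embed} and \ref{extend}). Section 5 contains the applications, and Section 6 compares the wild case with the tame one. Our arguments use the irreducibility of representation spaces, and we do not treat hereditary artin algebras in general, nor tilting classes other than those of $L$ and $W$.

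\bigskip

\section{Preliminaries}

\subsection{Notation.}
Let $k$ be an algebraically closed field, $Q$ a finite connected quiver with $n$ vertices and no oriented cycles, and $R=kQ$. \emph{In Sections 1--5 we assume that $Q$ is wild}, that is, neither Dynkin nor Euclidean. Modules are right $R$-modules. A module is countably generated if and only if its dimension is at most countable.

We write $\Ext$ for $\Ext^1_R$; this functor is right exact in each variable. For a class $\mathcal X$ of modules, $\mathcal X^\perp$ and ${}^\perp\mathcal X$ are its right and left orthogonal classes with respect to $\Ext$. The class $\Add\mathcal X$ (respectively $\add\mathcal X$) consists of the summands of (finite) direct sums of modules in $\mathcal X$. We denote by $D$ the $k$-dual and by $\tau$ the Auslander-Reiten translation. If $C$ is finite dimensional, then $\Ext(C,-)$ commutes with direct limits, and
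$$D\Ext(C,M)\cong\Hom(M,\tau C)\quad\text{for every module }M.$$

The dimension vector of a finite dimensional module $X$ is denoted by $[X]$, and $\Rep(d)$ is the affine space of representations with dimension vector $d$. The Euler form on $\RR^n$ is the non-degenerate bilinear form with
$$\eu{[X]}{[Y]}=\dim\Hom(X,Y)-\dim\Ext(X,Y).$$
We omit the square brackets inside linear and bilinear forms. The sum of the coordinates of $w\in\RR^n$ is $|w|=\eu{R}{w}=\eu{w}{DR}$.

\subsection{The Coxeter transformation.}
The Coxeter transformation $\Phi$ is defined by $\eu{a}{b}=-\eu{b}{\Phi a}$. It preserves the Euler form, and $[\tau X]=\Phi[X]$ if $X$ has no projective summand. If $P$ and $I$ are the indecomposable projective and injective modules at the same vertex, then $\Phi[P]=-[I]$. Let $\rho$ be the spectral radius of $\Phi$. The following result is explained in the survey \cite{K}.

\begin{thm}\cite{PT,R2,Ta}\label{coxeter}
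We have $\rho>1$. For both $\Phi$ and $\Phi^{-1}$, the number $\rho$ is an eigenvalue of algebraic multiplicity one, and all other eigenvalues have smaller absolute value. There are vectors $u,v$ with positive coordinates such that
$$\Phi^{-1}u=\rho u,\qquad \Phi v=\rho v,\qquad |u|=|v|=1.$$
If $X\in\p\cup\tube$, then $\rho^{-m}[\tau^{-m}X]$ converges to a positive multiple of $u$. If $X\in\tube\cup\q$, then $\rho^{-m}[\tau^{m}X]$ converges to a positive multiple of $v$.
\end{thm}

\subsection{Two tilting cotorsion pairs.}\label{setup}
We treat $L$ and $W$ simultaneously. Fix a module $X_0\in\tube$, and let $T$, $\Scal$, $\Qcal$, $x$ and $Z_m$ $(m\ge 0)$ be given by either row of the following table.
$$\begin{array}{c|c|c|c|c}
T&\Scal&\Qcal&x&Z_m\\ \hline
L&\add\p&\add(\tube\cup\q)&u&\tau^{-m}R\\
W&\add(\p\cup\tube)&\add\q&v&\tau^{m}X_0
\end{array}$$
The class $\Scal$ contains $R$ and is closed under submodules, extensions, $\tau$ and $\tau^{-1}$. Every finite dimensional module is the direct sum of a module in $\Scal$ and a module in $\Qcal$, and $\Hom(\Qcal,\Scal)=0=\Ext(\Scal,\Qcal)$.

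Put $\Tcal=\Scal^\perp$ and $\Mcal={}^\perp\Tcal$. By the Auslander-Reiten formula, $\Tcal$ consists of the modules with no non-zero map to $\Scal$. The modules in $\Mcal$ are the direct summands of $\Scal$-filtered modules \cite[3.2.4]{GT}.

Recall that a module $V$ is \emph{tilting} if $\Ext(V,V^{(I)})=0$ for all sets $I$ and there is an exact sequence $0\to R\to V_0\to V_1\to 0$ with $V_0,V_1\in\Add V$. In that case $V^\perp=\Gen V$ and $\Add V={}^\perp(V^\perp)\cap V^\perp$. Tilting modules with the same class $V^\perp$ are called \emph{equivalent}. By definition, $T$ is a tilting module with $T^\perp=\Tcal$, see \cite{KT} and \cite[Section 5]{AKT}. Thus
$$\Add T=\Mcal\cap\Tcal.$$

Let $\Fcal$ be the class of modules $M$ with $\Hom(\Qcal,M)=0$; equivalently, all finite dimensional submodules of $M$ lie in $\Scal$. It is closed under submodules, extensions and directed unions, so it contains $\Mcal$. Since $\Scal\cap\Tcal=0$, every non-zero module in $\Add T$ is infinite dimensional.

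\medskip

\textbf{Definition.} A \emph{closed embedding} is a monomorphism $A\to M$ with $A\in\Scal$ whose cokernel lies in $\Fcal$. Its image is a \emph{closed submodule} of $M$.

\medskip

So closed submodules are always finite dimensional. Compositions of closed embeddings are closed. If $A$ is closed in $M$, then $A$ is closed in every submodule of $M$ containing it, and the preimage in $M$ of a closed submodule of $M/A$ is closed.

\bigskip

\section{The defect}

We call the linear form $\partial=\eu{-}{x}$ the \emph{defect}. Note that $\partial R=1$.

\begin{lem}\label{defect}
The following statements hold.
\begin{enumerate}
\item $\eu{x}{-}=-c\,\partial$ for some $c>0$. In particular $\partial x=0$.
\item $\partial$ is positive on the non-zero modules in $\Scal$, and negative on those in $\Qcal$.
\item $\partial Z_m=\rho^{-m}\,\partial Z_0$.
\end{enumerate}
\end{lem}
\begin{proof}
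(1) We have $\eu{w}{x}=-\eu{x}{\Phi w}=-\eu{\Phi^{-1}x}{w}$, and $\Phi^{-1}x=\rho^{\pm1}x$.

(2) Up to a positive factor, $\eu{w}{v}$ is the limit of $\rho^{-m}\eu{w}{\tau^mDR}=\rho^{-m}|\Phi^{-m}w|$. By Theorem \ref{coxeter} this is positive on $\p\cup\tube$. It is negative on $\q$, because some power of $\Phi^{-1}$ sends a given preinjective dimension vector to the negative of a projective one. Dually, $\eu{u}{-}$ is positive on $\tube\cup\q$ and negative on $\p$. Now use (1).

(3) This follows from the $\Phi$-invariance of the Euler form.
\end{proof}

\begin{lem}\label{open}
Let $A,B\in\Scal$, and let $d$ be a dimension vector. The closed embeddings form an open subset of $\Hom(A,B)$. Moreover, the sets
\begin{align*}
&\{X\in\Rep(d)\mid \Ext(A,X)=0\text{ and there is a closed embedding }A\to X\},\\
&\{X\in\Rep(d)\mid \Ext(X,B)=0\text{ and there is a closed embedding }X\to B\}
\end{align*}
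are open. In particular, taking $A=0$, the modules from $\Scal$ form an open subset of $\Rep(d)$.
\end{lem}
\begin{proof}
Consider the variety of all triples $(X,Y,f)$, where $X$ and $Y$ have fixed dimension vectors and $f\in\Hom(X,Y)$. By Lemma \ref{defect}(2), an injective map $f$ has its cokernel in $\Scal$ if and only if its image is not contained in a submodule $U\subseteq Y$ with $[U]\ne[X]$ and $\partial U\le\partial X$. Since Grassmannians are projective, the triples for which $f$ is injective with cokernel in $\Scal$ form an open set. This gives the first claim.

Over the open subset of $\Rep(d)$ on which $\Ext(A,X)=0$, the spaces $\Hom(A,X)$ have constant dimension and form a vector bundle. Its projection is an open map, so the first of the displayed sets is open. The same argument applies to the second.
\end{proof}

The rest of this section concerns the closed convex cone
$$K=\{w\in\RR^n\mid \eu{A}{w}\ge0\text{ for all }A\in\Scal\}.$$
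It contains $x$ and the dimension vectors of the modules in $\Qcal$. Its elements have non-negative coordinates, as one sees by taking $A$ projective.

We will use Levinger's theorem \cite{Le}, see also \cite{Ba,F}: if $H$ is a non-negative square matrix, then the spectral radius of $tH+(1-t)H^{\top}$ is a non-decreasing function of $t\in[0,\frac12]$ and a non-increasing function of $t\in[\frac12,1]$.

\begin{lem}\label{levinger}
If $\Phi w=\mu w$ with $\mu>0$ and $0\ne w\ge0$, then $\mu=\rho$ or $\mu=\rho^{-1}$.
\end{lem}
\begin{proof}
The Euler form has matrix $1-H$, where $H$ is the adjacency matrix of $Q$ or its transpose. So $(1-H)\Phi=-(1-H^\top)$, and the equation $\Phi w=\mu w$ is equivalent to
$$\bigl(tH+(1-t)H^\top\bigr)w=w,\qquad t=t(\mu)=\frac{\mu}{1+\mu}.$$
The matrix on the left is irreducible because $Q$ is connected. By the Perron-Frobenius theorem, there is a non-zero solution $w\ge0$ if and only if its spectral radius $s(t)$ equals $1$. This is the case for $t(\rho)$ and for $t(\rho^{-1})=1-t(\rho)$. A third solution of $s(t)=1$ would lie in the same half of $[0,1]$ as one of these two. By Levinger's theorem, $s$ would be equal to $1$ on a whole interval, and $\Phi$ would have infinitely many eigenvalues.
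\end{proof}

\begin{prop}\label{cone}
The following statements hold.
\begin{enumerate}
\item If $w\in K$ is not a multiple of $x$, then $\eu{x}{w}>0$, that is, $\partial w<0$.
\item If $y\in\Z^n$ satisfies $\eu{y}{w}>0$ for all $0\ne w\in K$, then $y=[Y]$ for some $Y\in\Scal$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $x$ is a limit of positive multiples of the vectors $[Z_m]$, the form $\eu{x}{-}$ is non-negative on $K$. So (1) states that the cone $K_0=\{w\in K\mid\eu{x}{w}=0\}$ is the ray through $x$.

\smallskip
\emph{The case $T=L$.} (1) We have $\Phi K\subseteq K$ and $\eu{u}{\Phi w}=\rho\eu{u}{w}$, so $\Phi K_0\subseteq K_0$. Let $V$ be the linear span of $K_0$. A linear map preserving a closed pointed convex cone with non-empty interior has an eigenvector in that cone whose eigenvalue is the spectral radius \cite{Bi}. By Lemma \ref{levinger}, the spectral radius of $\Phi|_V$ is therefore $\rho$ or $\rho^{-1}$. In the first case $v\in K_0$. But the non-zero form $\eu{u}{-}$ vanishes on all generalized eigenspaces of $\Phi$ except $\RR v$, so $\eu{u}{v}\ne0$. Hence the spectral radius is $\rho^{-1}$, and $V=\RR u$ by Theorem \ref{coxeter}.

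(2) By duality of convex cones, $y$ lies in the interior of the cone generated by the preprojective dimension vectors. So there is an integer $a>0$ such that $ay$ is the dimension vector of a module in $\Scal$. By Lemma \ref{open}, these modules form a non-empty open subset of $\Rep(ay)$. It consists of finitely many orbits, so one of them is open. This yields $A\in\Scal$ with $[A]=ay$ and $\Ext(A,A)=0$. The distinct indecomposable summands of $A$ can be completed to a finite dimensional tilting module, hence their dimension vectors are part of a basis of $\Z^n$. Their multiplicities in $A$ are therefore divisible by $a$, and $A\cong Y^a$ with $[Y]=y$.

\smallskip
\emph{The case $T=W$.} (2) We only assume that $\eu{y}{I}\ge0$ for all $I\in\q$. Taking $I$ injective shows that $y\ge0$. Choose a module $Y$ with $[Y]=y$ and $\dim\End Y$ minimal. Then $\Ext(Y',Y'')=0$ for every decomposition $Y=Y'\oplus Y''$, because the middle term of a non-split extension would have a smaller endomorphism ring \cite[2.3]{R3}. If some $I\in\q$ were a summand of $Y$, we would get $\Ext(I,Y)=0$ and
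$$\eu{y}{\tau I}=-\eu{I}{Y}=-\dim\Hom(I,Y)<0.$$
So $Y\in\Scal$.

(1) Let $K'\subseteq K$ be the closed cone generated by the preinjective dimension vectors. If $w\notin K'$, there is $y\in\RR^n$ with $\eu{y}{w}<0$ and $\eu{y}{-}\ge0$ on $K'$. Adding a small multiple of $[R]$ makes $\eu{y}{-}$ positive on $K'\setminus\{0\}$. The conditions on $y$ are then open and homogeneous, so we can take $y\in\Z^n$. By the previous paragraph $y=[Y]$ with $Y\in\Scal$, and thus $w\notin K$. This proves $K=K'$.

Now let $w\in K_0$, and let $U$ be a closed convex cone with $v$ in its interior. By Theorem \ref{coxeter}, only finitely many modules $I_1,\dots,I_l\in\q$ have their dimension vector outside $U$. Write $w=\lim(a_j+b_j)$, where $a_j$ is a non-negative combination of $[I_1],\dots,[I_l]$, and $b_j$ is a non-negative combination of the other preinjective dimension vectors. Since $\partial$ is negative on $\q$ and $\partial w=0$, we have $\partial a_j\to0$ and hence $a_j\to0$. So $w\in U$. As $U$ was arbitrary, $w$ is a multiple of $v$.
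\end{proof}

\bigskip

\section{Closed submodules and rank}

The following lemma is proved by the argument used for \cite[Theorem 13]{AKT}.

\begin{lem}\label{chain}
Let $M\in\Mcal$ be countably generated, and let $A$ be a closed submodule of $M$. Then $M$ is the union of a chain of closed submodules $A=A_0\subseteq A_1\subseteq\cdots$, and $A_{m+1}/A_m\in\Scal$ for all $m$. In particular $M/A\in\Mcal$, and if $M\in\Add T$, then $M/A\in\Add T$.
\end{lem}
\begin{proof}
Embed $M$ in an $\Scal$-filtered module $M'$. By the Hill Lemma \cite[4.2.6]{GT}, each finite subset of $M$ lies in a finite dimensional submodule $B\subseteq M'$ such that $M'/B$ is $\Scal$-filtered. Then $M\cap B$ is closed in $M$, since $M/(M\cap B)$ embeds in $M'/B\in\Fcal$. This gives the chain. Its factors are finite dimensional modules in $\Fcal$, so they lie in $\Scal$. Finally, $\Tcal$ is closed under factor modules.
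\end{proof}

\textbf{Definition.} The \emph{rank} of a countably generated module $M\in\Mcal$ is
$$\rk M=\sup\{\partial A\mid A\text{ is a closed submodule of }M\}\in[0,\infty].$$

\medskip

By Lemma \ref{defect}(2), the defect is strictly increasing on closed submodules. Hence $\rk M=\lim\partial A_m$ for every chain of closed submodules with union $M$. It follows that $\rk M>0$ if $M\ne0$, that the rank is additive on countable direct sums, and that
$$\rk(M/A)=\rk M-\partial A\quad\text{for every closed submodule }A.$$

\medskip

\textbf{Definition.} A sequence $(B_m)$ in $\Scal$ is \emph{deep} if
\begin{enumerate}
\item[(D1)] $\dim B_m\to\infty$ and $[B_m]/\dim B_m\to x$, and
\item[(D2)] for each $b$ there is $m_0$ such that $\Ext(C,B_m)=0$ for all $m\ge m_0$ and all $C\in\Scal$ with $\dim C\le b$.
\end{enumerate}

\begin{lem}\label{deep}
The sequence $(Z_m)$ is deep. If $(B_m)$ is any deep sequence and $b$ is given, then for all large $m$, every $C\in\Scal$ with $\dim C\le b$ is isomorphic to a submodule of $B_m$.
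\end{lem}
\begin{proof}
Theorem \ref{coxeter} gives (D1) for $(Z_m)$. If $C\in\Scal$ has dimension at most $b$ and $\Ext(C,Z_m)\ne0$, there is a non-zero map $Z_m\to\tau C$. Its kernel and its image $U$ lie in $\Scal$, so $0<\partial U\le\partial Z_m$. There are only finitely many possibilities for $[U]$, while $\partial Z_m\to0$. This proves (D2).

Now let $(B_m)$ be deep, $m\ge m_0$, and $C\in\Scal$ with $\dim C\le b$. The kernel of a non-injective map $C\to B_m$ is a submodule $U\ne0$ with $C/U\in\Scal$. For fixed $[U]$, such submodules form a variety of dimension at most $b^2$. By (D2), the maps vanishing on a given $U$ form a space of dimension
$$\eu{C/U}{B_m}=\dim\Hom(C,B_m)-\eu{U}{B_m}.$$
By (D1), $\eu{U}{B_m}/\dim B_m\to\partial U>0$. So for large $m$ we have $\eu{U}{B_m}>b^2$ for each of the finitely many possible $[U]$. The non-injective maps then form a proper subset of $\Hom(C,B_m)$.
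\end{proof}

For $\eta\in\Ext(Z,A)$ and $h:C\to Z$, we denote the pullback of $\eta$ along $h$ by $\eta h$.

\begin{lem}\label{kill}
Let $A,C\in\Scal$, and let $(B_m)$ be a deep sequence. For all large $m$ there is an exact sequence
$$\eta:\quad 0\to A\to E\to B_m\to0$$
such that $\eta\Hom(C,B_m)=\Ext(C,A)$ and $\Ext(C,E)=0$. In particular, for every $\varepsilon>0$ there is a closed embedding $A\to E$ in $\Scal$ with $\Ext(C,E)=0$ and $\partial(E/A)<\varepsilon$.
\end{lem}
\begin{proof}
Choose a basis $\xi_1,\dots,\xi_e$ of $\Ext(C,A)$. For large $m$ we have $\Ext(C,B_m)=0$, and $C^e$ embeds in $B_m$ by Lemma \ref{deep}. The restriction $\Ext(B_m,A)\to\Ext(C^e,A)$ is surjective. Let $\eta$ be a preimage of $(\xi_1,\dots,\xi_e)$. Then the connecting map $\Hom(C,B_m)\to\Ext(C,A)$ is surjective, and so $\Ext(C,E)=0$. For the last claim take $B_m=Z_m$.
\end{proof}

\begin{lem}\label{deepchain}
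Every non-zero countably generated module $N\in\Add T$ is the union of a chain of closed submodules which is a deep sequence.
\end{lem}
\begin{proof}
We first show that for each $m$, any finite dimensional submodule of $N$ lies in a closed submodule $B$ with $\Ext(Z_m,B)=0$. By Lemma \ref{kill} there is a closed embedding $R\to E$ in $\Scal$ with $\Ext(Z_m,E)=0$. Every map $R\to N$ extends to $E$, because $N\in\Tcal$. So the given submodule lies in the image $U$ of some map $E^a\to N$, and $\Ext(Z_m,U)=0$. Choose a closed submodule $B'\supseteq U$ of $N$, and write $B'/U=(B/U)\oplus S$ with $B/U\in\Qcal$ and $S\in\Scal$. Then $B$ is closed in $B'$ and hence in $N$. Moreover $\Ext(Z_m,B)=0$, since $\Ext(\Scal,\Qcal)=0$.

We thus obtain a chain $(B_m)$ of closed submodules with union $N$ and $\Ext(Z_m,B_m)=0$. Every submodule $C$ of $Z_m$ satisfies $\Ext(C,B_m)=0$, so Lemma \ref{deep} yields (D2). Since $N$ is infinite dimensional, $\dim B_m\to\infty$. Let $w$ be an accumulation point of the bounded sequence $[B_m]/\dim B_m$. Then $w\in K$ by (D2), and $\partial w\ge0$ because $B_m\in\Scal$. As $|w|=1$, Proposition \ref{cone}(1) gives $w=x$. This proves (D1).
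\end{proof}

\bigskip

\section{The classification}

We show first that the rank is the only obstruction to finding a closed embedding, and then that it is the only obstruction to extending one.

\begin{prop}\label{embed}
Let $N\in\Add T$ be countably generated, and let $C\in\Scal$ with $\partial C<\rk N$. Then there is a closed embedding $C\to N$.
\end{prop}
\begin{proof}
Take a chain $(B_m)$ in $N$ as in Lemma \ref{deepchain}, and put $y_m=[B_m]-[C]$. The forms $\eu{y_m}{-}$ are non-decreasing in $m$ on $K$, because $B_{m+1}/B_m\in\Scal$. They are eventually positive at each point $w$ of the compact set $\{w\in K\mid |w|=1\}$. For $w=x$ this is the hypothesis. For $w\ne x$ it holds because
$$\eu{B_m}{w}/\dim B_m\to\eu{x}{w}>0$$
by Proposition \ref{cone}(1). By compactness, there is $m$ such that $\eu{y_m}{-}$ is positive on $K\setminus\{0\}$. Proposition \ref{cone}(2) gives $Y\in\Scal$ with $[Y]=y_m$. So the closed submodule $A=B_m$ of $N$ and the module $A'=C\oplus Y$ have the same dimension vector. It suffices to find a closed embedding $A'\to N$.

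The module $N/A$ is non-zero and lies in $\Add T$, so it contains a deep sequence of closed submodules. Apply Lemma \ref{kill} to this sequence, with $A'$ in the role of both $A$ and $C$. We get a closed submodule $B\supseteq A$ of $N$ and an exact sequence
$$0\to A'\to B'\to B/A\to0\quad\text{with}\quad\Ext(A',B')=0.$$
Note that $B$ and $B'$ have the same dimension vector $d$. By Lemma \ref{deepchain} there is a closed submodule $B''\supseteq B$ of $N$ with $\Ext(B,B'')=0$.

By Lemma \ref{open}, every $X$ in some open neighbourhood of $B'$ in $\Rep(d)$ admits a closed embedding $A'\to X$, and every $X$ in some open neighbourhood of $B$ admits a closed embedding $X\to B''$. The two neighbourhoods meet because $\Rep(d)$ is irreducible. A common point $X$ gives closed embeddings $A'\to X\to B''\to N$.
\end{proof}

\begin{prop}\label{extend}
Let $N\in\Add T$ be countably generated, and let $A$ be a closed submodule of a module $B\in\Scal$ with $\partial B<\rk N$. Then every closed embedding $A\to N$ extends to a closed embedding $B\to N$.
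\end{prop}
\begin{proof}
We regard $A$ as a submodule of $N$, and put $C=B/A$ and $N'=N/A$. Let $\xi\in\Ext(C,A)$ and $\theta\in\Ext(N',A)$ be the classes of $B$ and $N$. It is enough to find a closed embedding $f:C\to N'$ with $\theta f=\xi$. Indeed, the preimage of $f(C)$ in $N$ is then a closed submodule which is isomorphic to $B$ by a map fixing $A$.

We have $\partial C<\rk N'$. By Lemma \ref{kill}, applied to $(Z_m)$, there are $Z\in\Scal$ and $\eta\in\Ext(Z,A)$ such that
$$\partial(C\oplus Z)<\rk N'\qquad\text{and}\qquad\eta\Hom(C,Z)=\Ext(C,A).$$
Proposition \ref{embed} gives a closed embedding $C\oplus Z\to N'$. Since $\Ext(Z,N)=0$, there is also a map $\psi_0:Z\to N'$ with $\theta\psi_0=\eta$. Choose a closed submodule $U$ of $N'$ containing the images of both maps, and consider the following conditions on $(\varphi,\psi)\in\Hom(C\oplus Z,U)$:
\begin{enumerate}
\item[(a)] $(\varphi,\psi)$ is a closed embedding;
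\item[(b)] $\theta\psi\Hom(C,Z)=\Ext(C,A)$.
\end{enumerate}
Condition (a) is open by Lemma \ref{open}, and (b) is open because it expresses the surjectivity of a linear map depending linearly on $\psi$. Each of them can be satisfied, by the choice of $U$. So some pair $(\varphi,\psi)$ satisfies both.

By (b) there is $h:C\to Z$ with $\theta\psi h=\xi-\theta\varphi$. Then $f=\varphi+\psi h$ satisfies $\theta f=\xi$. It is a closed embedding, being the composition of the split monomorphism $(1,h):C\to C\oplus Z$ with $(\varphi,\psi)$ and the inclusion $U\subseteq N'$.
\end{proof}

Next we turn to existence. The construction by iterated extensions follows Lukas \cite{L1}; the new point is that we keep control of the defect.

\begin{prop}\label{exist}
Let $M\in\Mcal$ be countably generated, and let $0<s\le\infty$. There is an exact sequence $0\to M\to N\to N'\to0$ with countably generated modules $N,N'\in\Add T$ such that $\rk N'=s$ and $\rk N=\rk M+s$.
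\end{prop}
\begin{proof}
Write $M$ as the union of a chain of closed submodules $0=M_0\subseteq M_1\subseteq\cdots$, and choose real numbers $0=s_0<s_1<\cdots$ converging to $s$. We construct a chain of closed embeddings $0=N_0\to N_1\to\cdots$ in $\Scal$, together with compatible closed embeddings $M_m\to N_m$, such that the induced maps $N_m/M_m\to N_{m+1}/M_{m+1}$ are closed embeddings and
$$s_m\le\partial(N_m/M_m)<s,\qquad\Ext(Z_0\oplus\dots\oplus Z_m,\,N_m)=0.$$

Given $N_m$, let $P$ be the pushout of $N_m\leftarrow M_m\to M_{m+1}$. Then $P/N_m\cong M_{m+1}/M_m$ and $P/M_{m+1}\cong N_m/M_m$. The defects of the modules in $\Scal$ are dense in $[0,\infty)$ by Lemma \ref{defect}(3). So there is $S\in\Scal$ with $s_{m+1}\le\partial(N_m/M_m)+\partial S<s$. Lemma \ref{kill} now gives a closed embedding $P\oplus S\to N_{m+1}$ with the required properties.

The modules $N=\bigcup N_m$ and $N'=N/M=\bigcup N_m/M_m$ are $\Scal$-filtered and have the stated ranks. Further, $\Ext(Z_j,N)=0$ for all $j$. Every module in $\Scal$ embeds in some $Z_j$ by Lemma \ref{deep}. Hence $N\in\Tcal$, and also $N'\in\Tcal$.
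\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $R$ be the path algebra of a connected wild quiver without oriented cycles over an algebraically closed field, and let $T=L$ or $T=W$.
\begin{enumerate}
\item For each $r\in[0,\infty]$ there is, up to isomorphism, exactly one countably generated module $T_r\in\Add T$ of rank $r$. Every isomorphism between closed submodules of $T_r$ extends to an automorphism of $T_r$.
\item For every countable family $(r_i)$ in $[0,\infty]$ with sum $r$ we have $\bigoplus_iT_{r_i}\cong T_r$.
\item A module in $\Add T$ of uncountable dimension $\kappa$ is isomorphic to $T_\infty^{(\kappa)}$.
\item The modules $T_r$ with $0<r\le\infty$ and $T_\infty^{(\kappa)}$ with $\kappa$ uncountable form a complete list, without repetition, of the tilting modules equivalent to $T$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Only the zero module has rank $0$. For $r>0$, existence is the case $M=0$ of Proposition \ref{exist}. Let $M,N\in\Add T$ be countably generated of rank $r>0$, and let $f:A\to A'$ be an isomorphism between closed submodules of $M$ and $N$; for instance, $A=A'=0$. A given element of $M$ lies in a closed submodule $B\supseteq A$, and $\partial B<r$ because $M/B\ne0$. By Proposition \ref{extend}, $f$ extends to an isomorphism from $B$ onto a closed submodule of $N$. By symmetry, $f$ can also be extended so that its image contains a given element of $N$. Alternating these two steps along countable generating sets of $M$ and $N$, we obtain an isomorphism $M\to N$ extending $f$.

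(2) This follows from (1) and the additivity of the rank.

\smallskip
Let $r>0$. By (2) we have $T_r^{(\omega)}\cong T_\infty\cong T_s\oplus T_\infty$, so $\Add T_r$ contains every $T_s$. Proposition \ref{exist} gives an exact sequence $0\to R\to T_2\to T_1\to0$. Hence $T_r$ is a tilting module. It is equivalent to $T$, since $T_r^\perp=\Gen T_r\subseteq\Tcal\subseteq T_r^\perp$. In particular, $\Add T=\Add T_r$.

(3) A summand of a direct sum of countably generated modules is again such a direct sum, by Kaplansky's theorem \cite[26.1]{AF}. So the given module has the form $\bigoplus_{i\in I}T_{r_i}$ with all $r_i>0$ and $I$ of cardinality $\kappa$. Choose a maximal family of disjoint countable subsets $J\subseteq I$ with $\sum_{i\in J}r_i=\infty$. Every uncountable subset of $I$ contains a subset of this kind. So only countably many indices are left over, and we add them to one member of the family. The family has $\kappa$ members, and each of them contributes a copy of $T_\infty$ by (2).

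(4) A tilting module equivalent to $T$ is a non-zero module in $\Add T$, so it occurs in the list. We have seen that each $T_r$ with $r>0$ is such a tilting module, and hence so are its direct powers. The listed modules are distinguished by rank and dimension.
\end{proof}

\bigskip

\section{Applications}

We write $L_r$ and $W_r$ for the modules $T_r$ in the two cases.

\subsection{Endomorphism rings.}

\begin{cor}\label{endo}
There is no indecomposable module in $\Add T$. If $0<r<\infty$, then the isomorphism classes of finitely generated projective modules over $\End T_r$ form the additive monoid $[0,\infty)$. In particular, $\End T_r$ is stably finite and $K_0(\End T_r)\cong\RR$.
\end{cor}
\begin{proof}
The first claim follows from $T_r\cong T_{r/2}\oplus T_{r/2}$ and Theorem \ref{main}(3). The functor $\Hom(T_r,-)$ identifies $\add T_r$ with the category of finitely generated projective modules over $\End T_r$. By Theorem \ref{main}, the objects of $\add T_r$ are the $T_s$ with $s<\infty$.
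\end{proof}

\subsection{The Auslander-Reiten translation.}
The functor $\tau^{-1}$ extends to all modules as the tensor product with the bimodule $\Ext(DR,R)$. On finite dimensional modules its right adjoint is $\tau$.

\begin{cor}\label{tau}
For all $r\in[0,\infty]$ we have $\tau^{-1}L_r\cong L_{r/\rho}$ and $\tau^{-1}W_r\cong W_{\rho r}$. In both cases $\End T_r\cong\End T_{\rho r}$.
\end{cor}
\begin{proof}
The functor $\tau^{-1}$ commutes with direct limits, and it restricts to an exact fully faithful functor $\Scal\to\Scal$. For $A\in\Scal$ we have $\partial(\tau^{-1}A)=\eu{A}{\Phi x}$, which is $\rho^{-1}\partial A$ if $T=L$, and $\rho\,\partial A$ if $T=W$. Write $T_r=\bigcup A_m$ as in Lemma \ref{chain}. Then $\tau^{-1}T_r=\bigcup\tau^{-1}A_m$ is $\Scal$-filtered and has the stated rank. It lies in $\Tcal$, because $\Hom(\tau^{-1}T_r,C)\cong\Hom(T_r,\tau C)=0$ for $C\in\Scal$. So Theorem \ref{main} applies. The last claim follows from $\End T_r=\varprojlim_m\varinjlim_l\Hom(A_m,A_l)$.
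\end{proof}

\subsection{Baer modules and envelopes.}
A module $B$ is a \emph{Baer module} if $\Ext(B,G)=0$ for all $G\in\Gen\tube$. By \cite[Corollaries 15 and 16]{AKT}, the Baer modules are the $\p$-filtered modules, and they are the kernels of the epimorphisms between modules in $\Add L$. By Proposition \ref{exist} and Theorem \ref{main}, a single cokernel of arbitrarily small rank serves all countably generated ones.

\begin{cor}\label{baer}
Let $\varepsilon>0$. For every countably generated Baer module $B$ there is an exact sequence
$$0\to B\to L_{\rk B+\varepsilon}\to L_\varepsilon\to0.$$
\end{cor}

\begin{cor}\label{envelope}
No non-zero module in $\Scal$ has a $\Tcal$-envelope.
\end{cor}
\begin{proof}
Let $A\in\Scal$. For every $\varepsilon>0$ we have an exact sequence $0\to A\to T_{\partial A+\varepsilon}\to T_\varepsilon\to0$, and its first map is a $\Tcal$-preenvelope. An envelope $A\to E$ is a direct summand of every preenvelope. So it is injective, and $E/A$ is a summand of $T_\varepsilon$ for all $\varepsilon>0$. Then $E/A$ has rank $0$, and $A=E\in\Scal\cap\Tcal=0$.
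\end{proof}

\subsection{Deformed preprojective algebras.}
Let $\overline Q$ be obtained from $Q$ by adding a reverse arrow $a^*$ for each arrow $a$. For $\lambda\in k^n$, Crawley-Boevey and Holland \cite{CBH} defined the \emph{deformed preprojective algebra}
$$\Pi^\lambda=k\overline Q\Big/\Big(\sum_a(aa^*-a^*a)-\sum_i\lambda_ie_i\Big).$$
We call $\lambda$ \emph{generic} if $\sum_i\lambda_i\dim Pe_i\ne0$ in $k$ for all $P\in\p$. In characteristic zero, $\lambda=(1,\dots,1)$ is an example.

\begin{thm}\label{deformed}
If $\lambda$ is generic, then there are isomorphisms of right $R$-modules
$$\Pi^\lambda\cong L_{\rho/(\rho-1)}\qquad\text{and}\qquad e_i\Pi^\lambda\cong L_{u_i\rho/(\rho-1)},$$
where $u_i$ is the $i$-th coordinate of $u$. In particular, $\Pi^\lambda$ is a Lukas tilting module, and its isomorphism class as an $R$-module does not depend on $\lambda$.
\end{thm}
\begin{proof}
Grade $\Pi^0$ and filter $\Pi^\lambda$ by the number of reverse arrows. The part of $e_i\Pi^0$ of degree $m$ is isomorphic to $\tau^{-m}(e_iR)$, see \cite{R4}. Since $Q$ is not Dynkin, $\Pi^\lambda$ is a PBW deformation of $\Pi^0$ \cite[Lemma 2.3]{CBK}: a set of paths which is a basis of $\Pi^0$ is also a basis of $\Pi^\lambda$. So the natural surjection $\Pi^0\to\operatorname{gr}\Pi^\lambda$ is an isomorphism. Hence $e_i\Pi^\lambda$ has a filtration with factors $\tau^{-m}(e_iR)$, $m\ge0$. It lies in $\Mcal$ and has rank
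$$\sum_{m\ge0}\rho^{-m}\,\partial(e_iR)=\frac{u_i\rho}{\rho-1}.$$

By Theorem \ref{main}, it remains to show that $\Pi^\lambda$ has no non-zero map to $\p$. Otherwise it has a direct summand $P\in\p$ by \cite[Corollary 2.2]{R1}. Let $a^*$ act on $P$ by its action on $\Pi^\lambda$, followed by the projection onto $P$. The inclusion of $P$ and the projection are $R$-linear, so the defining relation of $\Pi^\lambda$ holds on $P$. Taking traces as in \cite{CBH}, we get $\sum_i\lambda_i\dim Pe_i=0$, a contradiction.
\end{proof}

For example, for the quiver with two vertices and three parallel arrows we have $\rho=(7+3\sqrt5)/2$, and $\Pi^\lambda$ has rank $(5+3\sqrt5)/10$.

\bigskip

\section{Representation type}

We now allow $Q$ to be any connected quiver without oriented cycles which is not Dynkin. As before, $W$ is a tilting module generating the class $\Dcal$ of divisible modules. By \cite[Theorem 18]{AKT}, $W$ is product-complete exactly when $R$ is tame. Our results show that in the wild case not even one indecomposable summand, and not even the envelope of $R$, survives.

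\begin{thm}\label{type}
The following statements are equivalent.
\begin{enumerate}
\item $R$ is wild.
\item The isomorphism classes of countably generated modules in $\Add W$ form a monoid isomorphic to $([0,\infty],+)$.
\item $W$ has no indecomposable direct summand.
\item The module $R$ has no $\Dcal$-envelope.
\end{enumerate}
\end{thm}
\begin{proof}
If $R$ is wild, then (2), (3) and (4) hold by Theorem \ref{main} and Corollaries \ref{endo} and \ref{envelope}.

Let $R$ be tame. Then $\Add W$ contains the Pr\"ufer modules \cite{RR}, which are countably generated and indecomposable. So (2) fails. By \cite[Theorems 4 and 18]{AKT}, $W$ is product-complete and ${}^\perp\Dcal$ is closed under direct limits. A product-complete module is $\Sigma$-pure-injective and hence a direct sum of indecomposable modules, so (3) fails. A complete cotorsion pair whose left class is closed under direct limits provides envelopes \cite[Section 2.3]{GT}, so (4) fails as well.
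\end{proof}

\begin{rem}
For tame $R$, the rank of a countably generated $\p$-filtered module can be defined in the same way from the classical defect. That defect takes integer values, so every non-zero countably generated module in $\Add L$ has infinite rank. Thus $R$ is wild if and only if the Lukas tilting module can be chosen of finite rank.
\end{rem}

\bigskip

\end{document}
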